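\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The quenched amorphous ferromagnet]{An Elementary Proof of the Phase Transition in a Quenched Amorphous Ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ferromagnet with real-valued spins attached to the points of a Poisson process in $\mathbb{R}^d$, $d\geq 2$, is considered. Daletskii, Kondratiev, Kozitsky and Pasurek showed that, almost surely, its tempered Gibbs states (a) exist; (b) are not unique at supercritical density and low temperature; (c) can then be chosen distinct and measurable in the point configuration. We give a short proof of these facts. Its main step is an induction over the vertices, which bounds the magnetization from below by a site percolation probability. It needs neither a comparison with the Ising model nor a random cluster representation, and it gives an explicit bound for the transition temperature.
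\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

This paper deals with the following model of an amorphous magnet. Particles occupy a locally finite set $\gamma\subset\mathbb{R}^d$, $d\geq 2$, sampled from the Poisson law $\pi_\lambda$ of density $\lambda>0$ and then frozen. The particle at $x$ carries a spin $\sigma_x\in\mathbb{R}$. The a priori distribution of a spin is a finite symmetric measure $\chi$, which we normalize to have mass one, such that
\begin{equation}\label{tail}
\int_{\mathbb{R}}\exp(\varkappa|t|^u)\,\chi(dt)<\infty\qquad\text{for some } \varkappa>0,\ u>2 .
\end{equation}
A pair of spins has energy $-\phi(|x-y|)\sigma_x\sigma_y$. The function $\phi$ is bounded and measurable, is at least $\phi_*>0$ on $[0,r_*]$, and vanishes on $(r_*,+\infty)$. The interacting pairs are thus the edges of the Gilbert graph on $\gamma$, which has an infinite component once $\lambda$ exceeds a critical density $\lambda_*$.

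The main theorem of Daletskii, Kondratiev, Kozitsky and Pasurek \cite[Theorem 3.1]{DKKP} says that, if $\chi$ is not concentrated at zero and $\lambda>\lambda_*$, then at low temperature there are almost surely at least two tempered Gibbs states. Both the spins and the vertex degrees may be unbounded here. Moreover, $\lambda$ may be close to $\lambda_*$ while almost all the mass of $\chi$ sits at zero.

The proof in \cite{DKKP} is a chain of comparisons. The Wells inequality \cite{W} replaces the spins by Ising spins, the second Griffiths inequality makes the couplings constant, and a theorem of H\"aggstr\"om \cite{H}, based on the random cluster model, leads to bond percolation. The latter is treated as a random connection model. The existence of states is taken from \cite{KKP}, and their measurability rests on \cite{DKKP2} and on Koml\'os' theorem.

A comparison with Ising spins is also used for the annealed model in \cite{DKK}. See \cite{MSW} for a modern account of the Wells inequality, and \cite{BS} for the phase transition with a general $\chi$ on $\mathbb{Z}^d$. The closest recent result is due to Panagiotis and Veitch \cite[Proposition 4.1]{PV2}: on a transitive graph, such spins have a phase transition whenever bond percolation has one. Their paper builds on the random cluster representation with couplings that depend on the random moduli $|\sigma_x|$. The regularity theory \cite{PV1} on which it relies assumes uniformly summable interactions, a condition that fails on the Gilbert graph.

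\subsection{The results and the method}

Theorem \ref{main} below is the main theorem of \cite{DKKP}, under the same assumptions and with an explicit threshold. In place of the chain described above we prove a single inequality, Lemma \ref{key}: with the boundary spins equal to $a$,
\[
\langle\sigma_o\rangle\geq a\,\mathbb{P}_p(o\leftrightarrow\infty),\qquad p=1-\frac{\exp(-\beta\phi_*a^2)}{\chi([2a,+\infty))},
\]
where $\mathbb{P}_p$ is Bernoulli \emph{site} percolation on $\gamma$. The idea is to split the weight of a spin that feels a strong field $h$ as
\[
e^{ht}=e^{h\min(t,a)}+(e^{ht}-e^{ha})_+ .
\]
The second term carries most of the mass. It forces the spin above $a$, so that its neighbors feel a strong field in turn. The first term is still nondecreasing in $t$, and hence does no harm. As the open sites form a Poisson process of density $p\lambda$, the percolation part of the proof reduces to the definition of $\lambda_*$.

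We also prove the existence of tempered states, with the uniform estimate of \cite[Theorem 2.7]{DKKP}, and the existence of distinct limiting states measurable in $\gamma$; see Theorems \ref{exist} and \ref{meas}. In \cite[Theorem 4.1]{DKKP} the latter conclusion is reached by identifying certain disintegrated averages with limiting states. That identification is neither used nor reproved here. Apart from basic measure theory, we use only the standard facts on the Poisson process recalled in subsection \ref{graph}.

Several ingredients are known, and are proved here for completeness. The power series argument in subsection \ref{keyproof} is the usual proof of the first Griffiths inequality, cf.\ \cite{Gi}. Splitting a weight by means of an auxiliary coin is in the spirit of \cite{ES}, and the vertex-by-vertex comparison with site percolation is a standard device, cf.\ \cite{GM}. Lemma \ref{apriori} follows the method of one-site exponential estimates of \cite{KKP}, which we conclude by a maximum principle. Measurable subsequences, as in Section \ref{random}, are familiar from mathematical finance, cf.\ \cite{KS}.

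\section{Quenched Gibbs measures}

\subsection{The Gilbert graph}\label{graph}

Let $\Gamma$ be the space of locally finite subsets of $\mathbb{R}^d$ with its usual $\sigma$-field. For $x,y\in\gamma$, write $x\sim y$ if $0<|x-y|\leq r_*$. Let $\lambda_*$ be the infimum of those $\lambda$ for which this graph has an infinite component $\pi_\lambda$-almost surely. This is the smallest possible value of the constant so denoted in \cite{DKKP}. It is finite for $d\geq 2$, and every $\lambda>\lambda_*$ has the stated property \cite{MR}.

Given $\gamma$, declare each vertex open with probability $p$, independently of the others, and call the resulting law $\mathbb{P}_p$. If $\gamma$ has law $\pi_\lambda$, then the set of open vertices has law $\pi_{p\lambda}$, by the thinning theorem \cite[Chapter 5]{LP}. We write $o\leftrightarrow\infty$ if $o$ lies in an infinite connected set of open vertices.

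\begin{proposition}\label{perc}
Let $\lambda>\lambda_*$. For $\pi_\lambda$-almost all $\gamma$ and every $p\in(\lambda_*/\lambda,1]$, there is $o\in\gamma$ with $\mathbb{P}_p(o\leftrightarrow\infty)>0$.
\end{proposition}

\begin{proof}
By monotonicity it suffices to treat each rational $p$ separately. Since $p\lambda>\lambda_*$, Fubini's theorem shows that, for almost all $\gamma$, an infinite open component exists $\mathbb{P}_p$-almost surely. It remains to note that $\gamma$ is countable.
\end{proof}

For $\alpha>0$, put
\[
w_\alpha(x)=e^{-\alpha|x|},\qquad b_\gamma(\alpha)=\sum_{x\in\gamma}w_\alpha(x),
\]
and let $A_1$ be the set of those $\gamma$ for which $b_\gamma(\alpha)<\infty$ for all $\alpha>0$. For $x\in\gamma$, let $B_x$ consist of $x$ and its neighbors, and set $n_x=|B_x|$.

\begin{proposition}\label{sparse}
The set $A_1$ is measurable and $\pi_\lambda(A_1)=1$ for all $\lambda>0$. Moreover,
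\begin{equation}\label{deg}
n_x\leq b_\gamma(\alpha)\,e^{\alpha(|x|+r_*)}\qquad\text{for all } x\in\gamma,\ \alpha>0 .
\end{equation}
\end{proposition}

\begin{proof}
Only rational $\alpha$ matter in the definition of $A_1$, and the mean of $b_\gamma(\alpha)$ is $\lambda\int w_\alpha(x)\,dx<\infty$. Each point of $B_x$ contributes at least $e^{-\alpha(|x|+r_*)}$ to $b_\gamma(\alpha)$, which gives (\ref{deg}).
\end{proof}

\subsection{The tempered states}

Fix $\gamma$ and the inverse temperature $\beta>0$, and set $J_{xy}=\beta\phi(|x-y|)$ for $x\neq y$. The letters $\Lambda$ and $\Delta$ denote bounded Borel subsets of $\mathbb{R}^d$. An increasing sequence $\{\Lambda_n\}$ is \emph{cofinal} if it eventually covers every such set. We give $\mathbb{R}^\gamma$ the product topology.

For $\xi\in\mathbb{R}^\gamma$, let $\Pi^\gamma_\Lambda(\cdot|\xi)$ be the probability measure on $\mathbb{R}^\gamma$ under which $\sigma=\xi$ outside $\Lambda$, while the spins in $\Lambda$ have law proportional to
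\begin{equation}\label{spec}
\exp\bigg(\sum_{\{x,y\}\subset\gamma,\ \{x,y\}\cap\Lambda\neq\emptyset}J_{xy}\sigma_x\sigma_y\bigg)\prod_{x\in\gamma\cap\Lambda}\chi(d\sigma_x).
\end{equation}
By (\ref{tail}), $\int e^{st^2}\chi(dt)<\infty$ for all $s$, so all the finite-volume integrals below converge. The kernels are consistent: $\Pi^\gamma_\Lambda\Pi^\gamma_\Delta=\Pi^\gamma_\Lambda$ for $\Delta\subset\Lambda$. If $\xi$ is identically equal to $a\in\mathbb{R}$, we write $\Pi^\gamma_\Lambda(\cdot|a)$.

A probability measure $\mu$ on $\mathbb{R}^\gamma$ is a \emph{Gibbs measure} if $\mu\Pi^\gamma_\Lambda=\mu$ for all $\Lambda$. Fix any $\alpha>0$. The set $\mathcal{G}_{\rm t}(\beta|\gamma)$ of \emph{tempered} states consists of the Gibbs measures concentrated on
\[
\Sigma(\alpha)=\Big\{\sigma\in\mathbb{R}^\gamma:\ \sum_{x\in\gamma}w_\alpha(x)\sigma_x^2<\infty\Big\}.
\]

\begin{theorem}\label{exist}
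Let $\gamma\in A_1$ and $\beta>0$.

{\rm (i)} For each $a\in\mathbb{R}$, the family $\{\Pi^\gamma_\Lambda(\cdot|a)\}_\Lambda$ is tight. Its weak limits along cofinal sequences belong to $\mathcal{G}_{\rm t}(\beta|\gamma)$, which is therefore nonempty. Along a weakly convergent cofinal sequence, the means of the spins and the probabilities of local events converge as well.

{\rm (ii)} For all $\vartheta,\varepsilon>0$,
\[
\sup_{\mu\in\mathcal{G}_{\rm t}(\beta|\gamma)}\int\exp\Big(\vartheta\sum_{x\in\gamma}w_\varepsilon(x)\sigma_x^2\Big)\mu(d\sigma)<\infty .
\]
\end{theorem}

Part (ii) shows that $\mathcal{G}_{\rm t}(\beta|\gamma)$ does not depend on $\alpha$; it is not needed for the phase transition. Both parts follow from one estimate.

\begin{lemma}\label{apriori}
For $\gamma\in A_1$ and $\beta,\vartheta,\varepsilon>0$, there is $K<\infty$ such that, for all $\Lambda$, $\xi\in\Sigma(\alpha)$ and $z\in\gamma$,
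\begin{equation}\label{L}
L_z:=\log\int e^{\vartheta\sigma_z^2}\,\Pi^\gamma_\Lambda(d\sigma|\xi)\leq Ke^{\varepsilon|z|}+\vartheta\sup_{y\in\gamma\setminus\Lambda}w_\alpha(y-z)\xi_y^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\leq\alpha$. Put $\rho=e^{-\alpha r_*}/2$ and take $x\in\gamma\cap\Lambda$. Given the other spins, $\sigma_x$ has law proportional to $e^{Ht}\chi(dt)$, where $H=\sum_{y\sim x}J_{xy}\sigma_y$. The normalizing constant $\int\cosh(Ht)\chi(dt)$ is at least one. The arithmetic-geometric mean inequality, applied to each term of $Ht$, gives
\[
\vartheta t^2+Ht\leq s_xt^2+\frac{\rho}{n_x}\sum_{y\in B_x}\vartheta\sigma_y^2,\qquad s_x:=\vartheta+\frac{(n_x\beta\sup\phi)^2}{4\rho\vartheta}.
\]
We exponentiate, integrate over $t$, and then average over $\sigma$ by means of H\"older's inequality. This yields
\begin{equation}\label{rec}
L_x\leq c_x+\rho\max_{y\in B_x}L_y,\qquad c_x:=\log\int e^{s_xt^2}\chi(dt).
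\end{equation}
Since $st^2\leq\varkappa|t|^u+s(s/\varkappa)^{2/(u-2)}$, by (\ref{tail}) we have $c_x\leq Cn_x^{2u/(u-2)}$. Now (\ref{deg}) holds with an arbitrarily small exponent, so $c_x\leq\frac12Ke^{\varepsilon|x|}$ with $K$ independent of $x$, $\Lambda$ and $\xi$.

Let $m=\sup_{x\in\gamma}w_\alpha(x-z)L_x$. It is finite, since $L_x=\vartheta\xi_x^2$ outside $\Lambda$ and $\xi\in\Sigma(\alpha)$. For $y\in B_x$ we have $\rho\,w_\alpha(x-z)\leq\frac12w_\alpha(y-z)$. Hence (\ref{rec}) implies
\[
w_\alpha(x-z)L_x\leq\tfrac12Ke^{\varepsilon|z|}+\tfrac12m,\qquad x\in\gamma\cap\Lambda .
\]
Thus either $m\leq Ke^{\varepsilon|z|}$, or $m$ equals the last term in (\ref{L}). As $L_z\leq m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
(i) Constant configurations lie in $\Sigma(\alpha)$. By (\ref{L}) with $\vartheta=1$, $\varepsilon=\alpha/2$, and by Jensen's inequality,
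\[
\int\sigma_z^2\,\Pi^\gamma_\Lambda(d\sigma|a)\leq Ke^{\alpha|z|/2}+a^2\qquad\text{for all } \Lambda \text{ and } z.
\]
This gives tightness and the uniform integrability of each spin. Let $\mu_n=\Pi^\gamma_{\Lambda_n}(\cdot|a)$ converge weakly to $\mu$ along a cofinal sequence. The bound passes to $\mu$ and is summable against $w_\alpha$, so $\mu(\Sigma(\alpha))=1$.

If $f$ is bounded and continuous, then so is $\Pi^\gamma_\Delta f$, by dominated convergence, since the sum in (\ref{spec}) has finitely many nonzero terms. For large $n$ we have $\mu_n(f)=\mu_n(\Pi^\gamma_\Delta f)$, and in the limit $\mu=\mu\Pi^\gamma_\Delta$. The function $\Pi^\gamma_\Delta f$ is also continuous if $f$ is the indicator of an event determined by the spins in $\Delta$. In that case the same identity gives $\mu_n(f)\to\mu(\Pi^\gamma_\Delta f)=\mu(f)$.

(ii) Let $\mu\in\mathcal{G}_{\rm t}(\beta|\gamma)$ and $f=\min(e^{\vartheta\sigma_z^2},N)$. For $\xi\in\Sigma(\alpha)$, the last term in (\ref{L}) tends to zero along a cofinal sequence. Therefore, by Fatou's lemma for bounded functions,
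\[
\mu(f)=\lim_n\mu(\Pi^\gamma_{\Lambda_n}f)\leq\exp(Ke^{\varepsilon|z|}).
\]
Let $N\to\infty$, and use the result with $\vartheta b$ and $\varepsilon/2$ in place of $\vartheta$ and $\varepsilon$, where $b=b_\gamma(\varepsilon)$. H\"older's inequality with the weights $w_\varepsilon(z)/b$ then gives
\[
\log\int\exp\Big(\vartheta\sum_{z\in\gamma}w_\varepsilon(z)\sigma_z^2\Big)d\mu\leq\sum_{z\in\gamma}\frac{w_\varepsilon(z)}{b}\,Ke^{\varepsilon|z|/2}=\frac{K\,b_\gamma(\varepsilon/2)}{b}.\qedhere
\]
\end{proof}

\section{The Phase Transition}

\subsection{The statement}

Suppose that $\chi(\{0\})<1$. By symmetry we can then fix $a>0$ such that
\[
\delta:=\chi([2a,+\infty))>0 .
\]

\begin{theorem}\label{main}
Let $\chi$ satisfy {\rm(\ref{tail})} and $\chi(\{0\})<1$, let $\lambda>\lambda_*$, and set
\[
\beta^*=\frac{1}{\phi_*a^2}\log\frac{\lambda}{\delta(\lambda-\lambda_*)} .
\]
Then $|\mathcal{G}_{\rm t}(\beta|\gamma)|\geq2$ for $\pi_\lambda$-almost all $\gamma$ and all $\beta>\beta^*$.
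\end{theorem}

We derive the theorem from the following deterministic estimate, proved in subsection \ref{keyproof}.

\begin{lemma}\label{key}
Assume that $p:=1-\delta^{-1}\exp(-\beta\phi_*a^2)$ is positive. Then, for all $\gamma\in\Gamma$, all $\Lambda$ and all $o\in\gamma\cap\Lambda$,
\[
\int\sigma_o\,\Pi^\gamma_\Lambda(d\sigma|a)\geq a\,\mathbb{P}_p(o\leftrightarrow\infty).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The condition $\beta>\beta^*$ means that $p>\lambda_*/\lambda$. Almost every $\gamma$ lies in $A_1$ and has the property stated in Proposition \ref{perc}. Take such a $\gamma$ and the corresponding vertex $o$. By Theorem \ref{exist}, the measures $\Pi^\gamma_\Lambda(\cdot|a)$ have a limit $\mu^{+a}\in\mathcal{G}_{\rm t}(\beta|\gamma)$ along some cofinal sequence. By Lemma \ref{key}, every such limit satisfies
\begin{equation}\label{mag}
\int\sigma_o\,\mu^{+a}(d\sigma)\geq a\,\mathbb{P}_p(o\leftrightarrow\infty)>0 .
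\end{equation}
The image $\mu^{-a}$ of $\mu^{+a}$ under $\sigma\mapsto-\sigma$ is also a tempered state, and in it the mean of $\sigma_o$ is negative.
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{keyproof}

Put $h=\beta\phi_*a$. Let $S\subset V$ be finite subsets of $\gamma$ with $o\in V$. We say that a probability measure $\nu$ on $\mathbb{R}^V$ is of \emph{type} $(V,S)$ if it is proportional to
\begin{equation}\label{type}
\exp\bigg(\sum_{\{x,y\}\subset V}J_{xy}\sigma_x\sigma_y\bigg)\prod_{x\in S}e^{h\sigma_x}\prod_{x\in V}g_x(\sigma_x)\chi(d\sigma_x),
\end{equation}
where the $g_x$ are positive nondecreasing functions of at most exponential growth. Let $P(V,S)$ be the $\mathbb{P}_p$-probability that some path in $V$ from $o$ to $S$ has all its vertices open; paths with a single vertex are allowed. We shall show that
\begin{equation}\label{claim}
\int\sigma_o\,d\nu\geq a\,P(V,S)\qquad\text{for every $\nu$ of type }(V,S).
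\end{equation}
This implies the lemma. Indeed, take $V=\gamma\cap\Lambda$, and let $S$ consist of the vertices of $V$ with a neighbor outside $\Lambda$. The boundary condition $a$ exerts a field at least $h$ on each of them, so the law of the spins in $V$ is of type $(V,S)$. Moreover, an infinite open path from $o$ visits $S$ before it leaves $V$.

We need two properties of the measures (\ref{type}). If $g$ is positive and nondecreasing, then by the symmetry of $\chi$
\[
\int t^kg(t)\chi(dt)\geq0,\qquad k=0,1,2,\dots
\]
This applies to $g_x(t)$ and to $e^{ht}g_x(t)$. Expand the first factor of (\ref{type}) in a power series, whose coefficients are nonnegative, and integrate term by term, as (\ref{tail}) permits. Integrating over all the spins, we get
\begin{equation}\label{pos}
\int\sigma_o\,d\nu\geq0 .
\end{equation}
Integrating over all the spins but one, $\sigma_x$ with $x\in S$, we see that $\sigma_x$ has law $e^{ht}G(t)\chi(dt)$, where $G>0$ is the product of $g_x$ and a power series with nonnegative coefficients. Hence $G(t)\leq G(|t|)$, and $G(|t|)$ is nondecreasing in $|t|$. The $\chi$-average of $G(|t|)$ over $\mathbb{R}$ is therefore at most its average over $\{|t|\geq2a\}$, and so
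\begin{equation}\label{avg}
\int_{\mathbb{R}}G\,d\chi\leq\frac1\delta\int_{[2a,+\infty)}G\,d\chi\leq\frac{e^{-2ha}}{\delta}\int_{\mathbb{R}}e^{ht}G(t)\chi(dt)=\frac{e^{-2ha}}{\delta}.
\end{equation}

Now we prove (\ref{claim}) by induction on $|V|$ and, for a given $V$, on $|S|$. If $S=\emptyset$, it reduces to (\ref{pos}). Otherwise pick $x\in S$. Sample $\sigma$ from $\nu$, then \emph{reject} $x$ with probability $e^{-h(\sigma_x-a)_+}$ and \emph{accept} it otherwise. If $q$ is the total probability of acceptance, then by (\ref{avg})
\[
1-q=\int e^{h\min(t,a)}G(t)\chi(dt)\leq e^{ha}\,\frac{e^{-2ha}}{\delta}=1-p .
\]
Let $\nu_0$ and $\nu_1$ be the laws of $\sigma$ given rejection and acceptance. Let $P_0\leq P_1$ be the probabilities of the event defining $P(V,S)$ given that $x$ is closed and open, respectively.

\emph{Rejection.} The measure $\nu_0$ is obtained from (\ref{type}) by replacing the weight $e^{ht}g_x(t)$ of $\sigma_x$ with the nondecreasing function $e^{h\min(t,a)}g_x(t)$. It is thus of type $(V,S\setminus\{x\})$. An open path to $S$ that avoids $x$ ends in $S\setminus\{x\}$, so by induction
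\[
\int\sigma_o\,d\nu_0\geq a\,P(V,S\setminus\{x\})\geq aP_0 .
\]

\emph{Acceptance.} Under $\nu_1$ we have $\sigma_x>a$. If $x=o$, this gives $\int\sigma_o\,d\nu_1\geq aP_1$ at once. If $x\neq o$, condition on $\sigma_x=t>a$. Each neighbor $y\in V$ of $x$ then receives an additional field $J_{xy}t\geq h$. Any field in excess of $h$ can be absorbed into $g_y$, so the law of the remaining spins is of type $(V\setminus\{x\},S')$, where
\[
S'=(S\setminus\{x\})\cup\{y\in V:y\sim x\}.
\]
An open path from $o$ to $S$ reaches $S'$ before any visit to $x$. By induction, after averaging over $t$,
\[
\int\sigma_o\,d\nu_1\geq a\,P(V\setminus\{x\},S')\geq aP_1 .
\]

Since $q\geq p$ and $P_1\geq P_0$, the two cases together yield
\[
\int\sigma_o\,d\nu\geq a\big[(1-q)P_0+qP_1\big]\geq a\big[(1-p)P_0+pP_1\big]=a\,P(V,S).
\]
This proves (\ref{claim}), and with it the lemma. \qed

\section{Random Gibbs measures}\label{random}

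It remains to choose the states $\mu^{\pm a}$ measurably in $\gamma$. Let $\widehat\Gamma$ be the space of pairs $(\gamma,\sigma)$ with $\sigma\in\mathbb{R}^\gamma$. Its $\sigma$-field is generated by the sums $\sum_{x\in\gamma}f(x,\sigma_x)$, where $f$ is bounded, continuous, and zero for $x$ outside a bounded set. A \emph{random Gibbs measure} is a family $\eta(\cdot|\gamma)\in\mathcal{G}_{\rm t}(\beta|\gamma)$, defined for almost all $\gamma$, such that $\eta(\{\sigma:(\gamma,\sigma)\in B\}|\gamma)$ is measurable in $\gamma$ for each measurable $B\subset\widehat\Gamma$.

Let $A_1'$ be the set of infinite configurations in $A_1$, so that $\pi_\lambda(A_1')=1$ for all $\lambda>0$. Let $\Lambda_n$ be the ball of radius $n$ about the origin.

\begin{theorem}\label{meas}
For any $\beta,a>0$, there are measurable integer-valued functions $n_1<n_2<\cdots$ on $A_1'$ such that the limits
\[
\eta^{\pm a}(\cdot|\gamma)=\lim_{k\to\infty}\Pi^\gamma_{\Lambda_{n_k(\gamma)}}(\cdot|\pm a)
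\]
exist for all $\gamma\in A_1'$ and are random Gibbs measures. If $\chi$, $a$, $\lambda$ and $\beta$ are as in Theorem \ref{main}, then $\eta^{+a}(\cdot|\gamma)\neq\eta^{-a}(\cdot|\gamma)$ for $\pi_\lambda$-almost all $\gamma$.
\end{theorem}

\begin{proof}
List the points of $\gamma$ by increasing distance from the origin, breaking ties lexicographically. Each point of the list is a measurable function of $\gamma$. This identifies $\mathbb{R}^\gamma$ with $\mathbb{R}^{\mathbb{N}}$, and the resulting map $A_1'\times\mathbb{R}^{\mathbb{N}}\to\widehat\Gamma$ is measurable. It is therefore enough to obtain $\eta^{+a}$ as a measurable map from $A_1'$ to the Polish space $\mathcal{P}$ of probability measures on $\mathbb{R}^{\mathbb{N}}$; the spin flip then gives $\eta^{-a}$.

The maps $\gamma\mapsto\mu_n^\gamma:=\Pi^\gamma_{\Lambda_n}(\cdot|a)\in\mathcal{P}$ are measurable by (\ref{spec}). For each $\gamma$, the sequence $\{\mu_n^\gamma\}$ is relatively compact by Theorem \ref{exist}. Fix a complete metric $D$ and a dense sequence $\{\zeta_j\}$ in $\mathcal{P}$. Put $I_0=\mathbb{N}$ and $n_0=0$. For $k\geq1$, let $I_k$ be the first infinite set among
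\[
\{n\in I_{k-1}:D(\mu_n^\gamma,\zeta_j)<2^{-k}\},\qquad j=1,2,\dots;
\]
such a set exists by relative compactness. Let $n_k$ be the least element of $I_k$ greater than $n_{k-1}$. By induction, the events $\{\gamma:n\in I_k\}$ and the functions $n_k$ are measurable. For $l\geq k$ we have $D(\mu^\gamma_{n_l},\mu^\gamma_{n_k})<2^{1-k}$. Hence the measurable maps $\gamma\mapsto\mu^\gamma_{n_k(\gamma)}$ converge pointwise, and their limit $\eta^{+a}$ is measurable. Its values are tempered states by Theorem \ref{exist}, and the last claim follows from (\ref{mag}).
\end{proof}

\end{document}
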